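\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\ff}[1]{{\mathbb F}_{#1}}
\newcommand{\cD}[1]{{}_c\Delta_{#1}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\AGL}{\mathrm{AGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}}
\theoremstyle{remark}
\newtheorem{open}[theorem]{Open Problem}

\begin{document}

\begin{frontmatter}
\title{On the classification of exceptional $c$-(almost) perfect nonlinear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exceptional PcN and APcN monomials for every exponent, every characteristic and every $c\neq0,1$. We also classify the exceptional PcN and APcN polynomials of degree prime to the characteristic. Over large fields, $x^d$ has the least $c$-differential uniformity among all polynomials of degree $d$. For $d$ prime to the characteristic, this uniformity is at least $d-4$ outside two explicit families.
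\end{abstract}
\end{frontmatter}

\section{Introduction}

{\em Perfect nonlinear} (PN) and {\em almost perfect nonlinear} (APN) functions give the best protection against differential cryptanalysis \cite{BS}. Ellingsen, Felke, Riera, St\u anic\u a and Tkachenko \cite{EFRST} proposed a multiplicative variant of these notions.

\begin{definition}[\cite{EFRST,BC}]
Let $q=p^n$, $f\in\ff q[x]$ and $c\in\ff q\setminus\{1\}$. The $c$-differential uniformity of $f$ is
$$\cD f=\max_{a,b\in\ff q}|\{x\in\ff q : f(x+a)-cf(x)=b\}|.$$
We call $f$ PcN if $\cD f=1$, and APcN if $\cD f\le2$. It is {\em exceptional} PcN (APcN) if it is PcN (APcN) over $\ff{q^r}$ for infinitely many $r$.
\end{definition}

For $c=0$ one only counts preimages under $f$, so we assume $c\ne0,1$ throughout.

In the classical setting, the exceptional APN monomials in characteristic two were classified by Hernando and McGuire \cite{HM}, and the exceptional PN monomials by Leducq \cite{Led} and Zieve \cite{Zie}. For $c\neq1$, many power functions of low uniformity are known, among them $x^{p^k+1}$ and $x^{(p^k+1)/2}$; see \cite{BT,EFRST,HPRS,MRSYZ,WZ} and the table in \cite{YWF}.

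Less is known in the opposite direction. Bartoli and Timpanella \cite{BT} obtained partial results on PcN monomials. Bartoli and Calderini \cite{BC} proved that $x^d$, $d\ge3$, is not exceptional APcN under two hypotheses: $p\nmid d(d-1)$, and no $(d-1)$-th root of $c$ has the form $(1-\xi^i)/(\xi^k-\xi^j)$, where $\xi$ is a primitive $(d-1)$-th root of unity. Bartoli, K\"olsch and Micheli \cite{BKM} showed that a large class of polynomials has the worst possible uniformity for all but boundedly many $c$.

In this paper we remove all restrictions on $d$ and $c$. Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:dec} we study the decompositions of $(x+1)^d-cx^d$. In Section~\ref{sec:mon} we use them to show that, over large fields and for $p\nmid d$, the uniformity of $x^d$ is $d$, $d-2$ or $d-4$ outside two families (Theorem~\ref{th:value}). This yields the complete list of exceptional PcN and APcN monomials (Theorem~\ref{th:mon} and Corollary~\ref{cor:mon}). In the last section we prove that over large fields no polynomial does better than the monomial of the same degree (Theorem~\ref{th:min}). We then classify the exceptional PcN and APcN polynomials of degree prime to $p$ (Theorem~\ref{th:poly}). Up to affine changes, the only non-monomial ones are the planar trinomials of Ding and Yuan \cite{DY}.

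The use of Galois groups follows \cite{BC,BKM}, and the use of functional decomposition follows Zieve's treatment of $c=1$ \cite{Zie}. Passing from a polynomial to its leading term is an idea from \cite{AMR,CSZ,BKM}. Our proofs depend on the classification of finite simple groups through Theorem~\ref{th:FJ}.

\section{Preliminaries}\label{sec:pre}

Put $K=\overline{\ff q}$. For $\Phi\in\ff q[x]$, let $\delta(\Phi)$ be the largest number of preimages in $\ff q$ of an element of $\ff q$. We say that $q$ is {\em large} if it exceeds a bound depending only on the degree under consideration, and not on $p$, $c$ or the coefficients.

Write $j\geq1$ as a sum of powers of $p$, each used at most $p-1$ times, and call the summands the {\em parts} of $j$. By Lucas' theorem, $\binom ji\ne0$ in $\ff p$ if and only if $i$ is a sum of some of the parts of $j$.

The Dickson polynomials are defined by $D_j(v+\alpha/v,\alpha)=v^j+(\alpha/v)^j$, and we write $D_j=D_j(\cdot,1)$. For $\alpha\in\ff q^*$, $D_j(x,\alpha)$ permutes $\ff q$ if and only if $\gcd(j,q^2-1)=1$ \cite{LMT}.

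If $\Phi=g\circ h$, we call $h$ a {\em right factor} of $\Phi$. Suppose that $\Phi$ and $h$ are monic, $p\nmid\deg\Phi$ and $\deg h=s$. The top $s$ coefficients of $\Phi$ are those of $h^{\deg g}$. Hence $h$ is determined by $\Phi$ and $s$ up to an additive constant, and can be chosen over the field of definition of $\Phi$. Moreover, if $i<s$ and the $i$ coefficients following the leading one vanish in $\Phi$, then they vanish in $h$.

For $\Phi\in\ff q[x]\setminus\ff q[x^p]$, let $A$ and $G$ be the Galois groups of $\Phi(x)-t$ over $\ff q(t)$ and over $K(t)$, acting on the roots. The group $G$ is primitive if and only if $\Phi$ is indecomposable over $K$. The quotient $A/G$ is cyclic, generated by the {\em Frobenius coset} $\sigma G$ of the elements that act on the constants as $x\mapsto x^q$. We denote by $\delta^*(\Phi)$ the largest number of fixed points of an element of $\sigma G$. If $G$ is self-normalizing in the symmetric group, then $A=G$ and $\delta^*(\Phi)=\deg\Phi$.

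If $p\nmid\deg\Phi$, the inertia group at infinity is generated by a full cycle $\pi$. If all ramification is tame, $G$ is generated by suitable generators of inertia groups, one for each finite branch point \cite[Exp.~XIII, Cor.~2.12]{SGA}.

We need the following known results.

\begin{theorem}[Feit, Jones \cite{Jon}]\label{th:FJ}
A primitive group $G$ of degree $e$ containing an $e$-cycle satisfies one of the following:
\begin{itemize}
\item[(a)] $e$ is prime and $G\le\AGL_1(e)$;
\item[(b)] $G$ is $A_e$ or $S_e$;
\item[(c)] $\PGL_\nu(r)\le G\le\PGaL_\nu(r)$ and $e=(r^\nu-1)/(r-1)$, with $\nu\ge2$;
\item[(d)] $G$ is $\mathrm{PSL}_2(11)$ or $M_{11}$ with $e=11$, or $M_{23}$ with $e=23$.
\end{itemize}
\end{theorem}

The normalizer of $G$ in $S_e$ is contained in $\AGL_1(e)$ in case (a) and in $\PGaL_\nu(r)$ in case (c). It equals $G$ in case (d).

\begin{theorem}[Klyachko; see \cite{FGS,Mul}]\label{th:Kl}
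Let $g\in\ff q[x]$ be monic of prime degree $\ell\neq p$. If $g$ permutes infinitely many finite extensions of $\ff q$, then $g=D_\ell(x+\beta,\alpha)+\gamma$ with $\alpha,\beta,\gamma\in\ff q$.
\end{theorem}

\begin{theorem}[Bluher \cite{Blu}]\label{th:Bl}
If $n\ge3\gcd(k,n)$, the largest number of roots in $\ff{p^n}$ of $x^{p^k+1}-bx+b$, for $b\in\ff{p^n}^*$, is $p^{\gcd(k,n)}+1$.
\end{theorem}

The next two lemmas rest on an elementary count. If a permutation $\tau$ permutes the orbits of a group $I$, then
\begin{equation}\label{eq:avg}
\frac1{|I|}\sum_{\iota\in I}|\mathrm{Fix}(\tau\iota)|=|\{I\text{-orbits preserved by }\tau\}|.
\end{equation}
The first lemma is a form of the argument behind Lenstra's proof of the Carlitz--Wan conjecture \cite{CF}; see also \cite{GTZ}.

\begin{lemma}\label{lem:spec}
Let $\Psi\in\ff q[w,x]$ have degree at most $d$ in $w$, and degree $d$ in $x$ with constant leading coefficient. If $q$ is large, then
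$$\max_{w_0\in\ff q^*}\delta(\Psi(w_0,x))\ge\delta(\Psi(0,x)).$$
Moreover, every $\Phi\in\ff q[x]\setminus\ff q[x^p]$ satisfies $\delta(\Phi)\le\delta^*(\Phi)$, with equality if $q$ is large.
\end{lemma}

\begin{proof}
Since $x^p$ permutes $\ff q$, we may assume $\Psi\notin\ff q[w,x^p]$. Define $\sigma G$ and $\delta^*=\delta^*(\Psi)$ as above, using $\Psi-t$ over $\ff q(w,t)$.

Fix $(w_0,t_0)\in\ff q^2$. Let $I\le G$ be an inertia group above this point and $\tau\in\sigma G$ a corresponding Frobenius element. The ring $\ff q[w,x]$ is normal and finite over $\ff q[w,t]$. Hence, over the strict henselization at $(w_0,t_0)$, each distinct root of $\Psi(w_0,x)-t_0$ gives one irreducible factor of $\Psi-t$. So the $I$-orbits correspond to these roots, and $\tau$ acts on them as the $q$-th power map. By \eqref{eq:avg}, $\delta(\Psi(w_0,x))\le\delta^*$.

Conversely, let $x_1,\dots,x_{\delta^*}$ be roots fixed by one element of $\sigma G$. The field $\ff q(w,x_1,\dots,x_{\delta^*})$ has constant field $\ff q$. So it is the function field of an absolutely irreducible component, defined over $\ff q$, of the surface $\Psi(w,x_1)=\dots=\Psi(w,x_{\delta^*})$. The degree of this component is bounded in terms of $d$. By the Lang--Weil bound \cite{LW} it has $q^2+O_d(q^{3/2})$ rational points, and only $O_d(q)$ of them have $w=0$ or two equal coordinates $x_i$. Thus $\delta(\Psi(w_0,x))=\delta^*$ for some $w_0\ne0$ when $q$ is large. The last assertion is the case $\Psi=\Phi(x)$.
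\end{proof}

\begin{lemma}\label{lem:left}
If $g,h\in\ff q[x]$ have degrees prime to $p$, then $\delta^*(g)\le\delta^*(g\circ h)$.
\end{lemma}

\begin{proof}
The roots of $g(x)-t$ correspond to blocks of roots of $g(h(x))-t$, and these blocks are the orbits of $I=\langle\pi^{\deg g}\rangle$. Apply \eqref{eq:avg}.
\end{proof}

\section{A characterization of decomposable $c$-derivatives}\label{sec:dec}

Put $F_j=(x+1)^j-cx^j$ and $P=x(x+1)$. In this section $p\nmid d$, $d\ge3$ and $F=F_d$. We call the pair $(d,c)$ {\em special} if, for some $k\geq1$,
$$d=p^k+1,\qquad\text{or}\qquad c=-1\ \text{ and }\ d=(p^k+1)/2.$$
In the variable $y=(c-1)x-1$ we have
\begin{equation}\label{eq:H}
H_j(y):=(c-1)^jF_j=(y+c)^j-c(y+1)^j=\sum_i\binom ji(c^i-c)y^{j-i}.
\end{equation}

We start with the critical points of $F$.

\begin{lemma}\label{lem:crit}
Let $F'(x_0)=0$ and write $F(x_0+z)=\gamma+\sum_{i\ge2}u_iz^i$. Then $\gamma\neq0$ and $P(x_0)\ne0$, and the following hold.
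\begin{itemize}
\item[(i)] If $p\nmid d-1$, then $p$ is odd, $F'$ is squarefree, and
$$u_2=-\binom d2\frac{\gamma}{P(x_0)},\qquad \frac{u_3}{u_2}=\rho\,\frac{P'(x_0)}{P(x_0)},\qquad\text{where }\rho=\binom d3\Big/\binom d2\in\ff p.$$
\item[(ii)] Let $d=Qm+1$, where $Q>1$ is a power of $p$ and $p\nmid m$. Then $F'$ has $m$ distinct roots, each of multiplicity $Q$. We have $u_i=0$ for $i<Q$, $u_{Q+1}\neq0$ and $u_Q/u_{Q+1}=x_0-x_0^Q$. So the ramification index at $x_0$ is $Q+1$ if $x_0\in\ff Q$, and $Q$ otherwise. If $m>1$, then $F$ has at least two critical values.
\end{itemize}
\end{lemma}

\begin{proof}
The critical points are given by $(1+1/x_0)^{d-1}=c$. It follows that $\gamma=(x_0+1)^{d-1}=cx_0^{d-1}$ and
$$u_i=\gamma\binom di\big((x_0+1)^{1-i}-x_0^{1-i}\big).$$
This gives all the formulas, since in (ii) $\binom di=0$ for $1<i<Q$ and $\binom dQ=\binom d{Q+1}=m$. If there is a single critical value in (ii), then $x_0^m$ is the same for all roots of $(x+1)^m-c^{1/Q}x^m$. This polynomial is then a multiple of $x^m-x_0^m$. Its term $mx^{m-1}$ forces $m=1$.
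\end{proof}

For odd $p$, put $Y=4x+2=v+v^{-1}$ and
\begin{equation}\label{eq:R}
R_j=(Y+2)^j+(Y-2)^j=2\sum_i\binom{2j}{2i}v^{j-2i}.
\end{equation}
Thus $R_j=4^jF_j$ when $c=-1$. If $2j$ is a sum of two powers of $p$, then $R_j=2D_j(Y)$ by Lucas' theorem; compare \cite{HPRS}. We need a converse.

\begin{lemma}\label{lem:luc}
Let $p$ be odd, $j\ge1$, $s\ge3$ and $p\nmid s$. If $R_j\in K[D_s(Y)]$, then $2j$ is a sum of two powers of $p$.
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $s$ divides the sum of any two parts of $2j$. Three parts $a_1,a_2,a_3$ would give $s\mid2a_1$, which is impossible. The number of parts is even, so it is two.
\end{proof}

\begin{lemma}\label{lem:pell}
Let $p$ be odd and let $h$ be a right factor of $F$ of degree $s\ge2$, possibly $F$ itself. If $Ph'^2\in K[h]$, then $c=-1$, and either $s=2$ or $(d,c)$ is special.
\end{lemma}

\begin{proof}
After adding a constant to $h$ we have $Ph'^2=s^2(h^2-\theta)$, where $\theta\ne0$ because $P$ is not a square. Since $P=(v-v^{-1})^2/16$, the Laurent polynomials $h\pm(v-v^{-1})h'/(4s)$ have product $\theta$. So they are monomials, and they are exchanged by $v\mapsto v^{-1}$. Hence $h$ is a multiple of $D_s(Y)$.

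Therefore $4^dF=(Y+2)^d-c(Y-2)^d$ has no term $Y^{d-1}$, that is, $c=-1$. If $s\ge3$, Lemma~\ref{lem:luc} and $p\nmid d$ give $2d=p^k+1$.
\end{proof}

\begin{theorem}\label{th:dec}
Suppose that $(d,c)$ is not special. If $F=g\circ h$ with $g,h\in K[x]$ of degree at least $2$, then $c=-1$ and $\deg h=2$.
\end{theorem}

\begin{proof}
Put $s=\deg h$.

\smallskip\noindent{\bf Case 1: $p\nmid d-1$.} Since $F'=g'(h)h'$ is squarefree, so are $g'$ and $h-\beta$ for each root $\beta$ of $g'$. At a root $x_0$ of $h-\beta$ we have $u_2=g''(\beta)h'(x_0)^2/2$. By Lemma~\ref{lem:crit}(i), $Ph'^2$ is congruent to a constant modulo $h-\beta$.

If $\deg g\ge3$, take two roots $\beta_1,\beta_2$ of $g'$. For a suitable $L$ of degree at most one, $Ph'^2-L(h)$ is divisible by $(h-\beta_1)(h-\beta_2)$. Both have degree $2s$, so $Ph'^2\in K[h]$ and Lemma~\ref{lem:pell} applies.

If $\deg g=2$, write $F=h^2+\gamma$, where $\gcd(h,h')=1$. At the roots of $h$ we have $u_2=h'^2$ and $u_3=h'h''$. Lemma~\ref{lem:crit}(i) gives
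$$Ph'^2=\kappa+hM,\qquad Ph''-\rho P'h'=\lambda h,$$
with $\kappa\in K^*$, $\lambda\in K$ and $\deg M=s$. Differentiating the first equation gives $h'(P'h'+2Ph''-M)=hM'$. So there is $\mu\in K$ with
$$M'=\mu h',\qquad M=P'h'+2Ph''-\mu h=(1+2\rho)P'h'+(2\lambda-\mu)h.$$
If $1+2\rho=0$, then $Ph'^2\in K[h]$ and Lemma~\ref{lem:pell} applies again. Otherwise $M'=\mu h'$ yields $P'h''=\nu h'$ for some $\nu\in K$, and therefore
$$(\nu P-\rho P'^2)h'=\lambda P'h.$$
If $\nu P-\rho P'^2\ne0$, then $h$ divides it, so $s=2$ and $d=4$. In this case $H_4$ is even in $y$, so $c^3=c$ and $c=-1$. If $\nu P=\rho P'^2$, then $\nu=\rho=0$. It follows that $h''=0$, $\mu=1$ and $M=P'h'-h$, so that
$$\kappa=Ph'^2-P'hh'+h^2=(h-xh')(h-(x+1)h').$$
Both factors are constant, hence so is $h'$. This contradicts $s\ge2$ and $p\nmid s$.

\smallskip\noindent{\bf Case 2: $d=Qm+1$ as in Lemma~\ref{lem:crit}(ii).} Here $m>1$. Let $\beta$ be a root of $g'$ and let $\epsilon\ge2$ be the ramification index of $g$ at $\beta$. At a root of $h-\beta$ of multiplicity $\epsilon'$ we have $\epsilon\epsilon'\in\{Q,Q+1\}$. As $\gcd(Q,Q+1)=1$, the number $\epsilon'$ is the same for all these roots.

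Suppose first that $\epsilon\epsilon'=Q$ for every $\beta$. Then $p\mid\epsilon$, so $\mathrm{ord}_\beta\,g'\ge\epsilon$. At a root $x_0$ of $h-\beta$,
$$Q=\mathrm{ord}_{x_0}F'=\epsilon'\,\mathrm{ord}_\beta\,g'+\mathrm{ord}_{x_0}h'\ge Q+\mathrm{ord}_{x_0}h'.$$
Hence $\epsilon'=1$ and $\epsilon=\mathrm{ord}_\beta\,g'=Q$. So $g'$ is a $Q$-th power, and so is $h'=F'/g'(h)$. In particular, $h''=0$ and $s>Q$.

Fix $\beta$ and write $g(\beta+z)=g(\beta)+g_Qz^Q+g_{Q+1}z^{Q+1}+\cdots$. Then $u_i=g_ih'(x_0)^i$ for $i=Q,Q+1$. Thus $(x_0-x_0^Q)h'(x_0)=g_Q/g_{Q+1}$ at all $s$ roots of $h-\beta$, and
$$(x-x^Q)h'-g_Q/g_{Q+1}=(h-\beta)T,\qquad\deg T=Q-1\geq1.$$
Differentiating gives $h'(1-T)=(h-\beta)T'$. So $h-\beta$ divides $1-T$, which contradicts $s>Q$.

Therefore $\epsilon\epsilon'=Q+1$ for some $\beta$. Then $h-\beta=h_1^{\epsilon'}$, where $h_1$ is squarefree with all roots in $\ff Q$, other than $0$ and $-1$. So $s_1=\deg h_1<Q$. Regard $h$ and $h_1$ as monic polynomials in $y$; both are right factors of $H_d$. By \eqref{eq:H}, $H_d$ has no term $y^{d-i}$ with $0<i<Q$. Hence $h_1=y^{s_1}+\lambda$. If $\epsilon'>1$, the coefficient $\epsilon'\lambda$ of $y^{s-s_1}$ in $h$ vanishes for the same reason. In all cases $H_d\in K[y^s]$.

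By \eqref{eq:H}, each $i$ with $\binom di\ne0$ now satisfies $s\mid i$ or $c^i=c$. Taking $i=Q$ gives $c^Q=c$, and then $i=Q+1$ gives $s\mid Q+1$. If $\binom mj\ne0$, taking $i=Qj$ and $i=Qj+1$ gives
$$(s\mid j\ \text{ or }\ c^j=c)\qquad\text{and}\qquad(s\mid j-1\ \text{ or }\ c^j=1).$$
So $j\equiv0$ or $1$ modulo $N=\mathrm{lcm}(s,\mathrm{ord}\,c)$, a number prime to $p$. The parts of $m$ include $1$ and a further part $Q'$. Taking $j=Q'$ and $j=Q'+1$ gives $N=2$. Thus $s=2$ and $c=-1$.
\end{proof}

\section{Non-existence results for APcN and PcN monomials}\label{sec:mon}

Since $x^p$ is an additive permutation, $\cD{x^{pd}}=\cD{x^d}$. So it is enough to consider $p\nmid d$. By homogeneity, $\cD{x^d}=\max\{\delta(x^d),\delta(F_d)\}$. Lemma~\ref{lem:spec}, applied to $(x+w)^d-cx^d$, shows that for every $d$
\begin{equation}\label{eq:hom}
\cD{x^d}=\delta(F_d)\qquad\text{if $q$ is large.}
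\end{equation}

\begin{lemma}\label{lem:grp}
Let $G$ be a primitive group of degree $e\ge5$ containing an $e$-cycle. Suppose that some non-identity element fixes more than $(e+2)/3$ points, or that $G$ is generated by three involutions, each fixing exactly $(e+2)/3$ points. Then $G\ge A_e$, or $e$ is odd and $G$ is self-normalizing in $S_e$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{th:FJ}. In case (a) a non-identity element fixes at most one point. In case (d) it fixes at most $3$, $3$ or $7$ points, respectively. So these cases do not occur.

In case (c), a non-identity element of $\PGL_\nu(r)$ fixes at most $(e-1)/r+1$ points. An element whose field automorphism has fixed field $\ff{r_0}\ne\ff r$ fixes at most $(r_0^\nu-1)/(r_0-1)$ points. These bounds reach $(e+2)/3$ only if $r\le3$ or $(\nu,r)\in\{(2,4),(2,9)\}$.

If $r=2$, then $e$ is odd and $G=\PGaL_\nu(2)$ is self-normalizing. If $(\nu,r)=(2,4)$, then $G\ge A_5$. In the other two cases the value $(e+2)/3$ is not exceeded, so $G$ is generated by three involutions attaining it. For $r=3$ each of them fixes a hyperplane pointwise. Transitivity forces $\nu=3$, so $e=13$ and $G=\PGaL_3(3)$ is self-normalizing. For $(\nu,r)=(2,9)$ the involutions lie in $\mathrm{P\Sigma L}_2(9)$, which does not contain $\PGL_2(9)$, a contradiction.
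\end{proof}

If $c=-1$ and $d$ is even, then $F$ is invariant under $x\mapsto-1-x$, so it is a polynomial in $P$. We write $F=g\circ h$, where $h=P$ in this case and $h=x$ otherwise. Put $e=\deg g$, and let $\bar A$ and $\bar G$ be the two Galois groups of $g$.

\begin{proposition}\label{prop:gal}
Suppose that $(d,c)$ is not special and $e\ge3$. Then either $\bar G=S_e$, or $e\ge5$ is odd and $\bar G$ is $A_e$ or self-normalizing.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:dec}, $\bar G$ is primitive. It contains an $e$-cycle, which is an odd permutation if $e$ is even. So for $e\ge5$ it suffices to check the hypothesis of Lemma~\ref{lem:grp}.

\smallskip\noindent{\bf Case 1: $p\nmid d-1$.} Here $g'$ is squarefree. The inertia generator over a critical value $\gamma_i$ of $g$ is a product of $k_i\le e/2$ disjoint transpositions, and $\sum k_i=e-1$. For $e\in\{3,4\}$ this and primitivity give $\bar G=S_e$, so let $e\ge5$. Suppose that there are at least three critical values. Then either some $k_i<(e-1)/3$, or there are exactly three and each $k_i=(e-1)/3$. In both cases Lemma~\ref{lem:grp} applies.

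Otherwise there are exactly two critical values, and $Sg'^2=(g-\gamma_1)(g-\gamma_2)$ for a squarefree quadratic $S$ prime to $g'$. Let $z_0$ be a root of $g'$ and write $g(z_0+z)=g(z_0)+g_2z^2+g_3z^3+\cdots$. Comparing the terms in $z^2$ and $z^3$ gives $g_3/g_2=-S'(z_0)/(2S(z_0))$.

If $h=x$, Lemma~\ref{lem:crit}(i) shows that $PS'+2\rho P'S$ vanishes at the $e-1\ge4$ roots of $g'$. Its degree is at most $3$, so it is zero. Hence $S$ is a multiple of $P$.

If $h=P$ and $P(x_0)=z_0$, then $u_3/u_2=2/P'(x_0)+P'(x_0)g_3/g_2$ and $P'(x_0)^2=4z_0+1$. Lemma~\ref{lem:crit}(i) now shows that
$$z(4z+1)S'+\big(2\rho(4z+1)-4z\big)S$$
vanishes at the roots of $g'$. So it is zero, and $S$ is a multiple of $z(4z+1)$.

In both cases $PF'^2\in K[F]$, which contradicts Lemma~\ref{lem:pell}.

\smallskip\noindent{\bf Case 2: $d=Qm+1$ with $m>1$.} Let $m_0\le\min\{m,Q-2\}$ be the number of critical points of $F$ in $\ff Q$. The ramification indices at the critical points add up to $d-1+m_0$, and there are at least two critical values. So some non-trivial inertia group of $F$ fixes at least $(d+1-m_0)/2$ roots.

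If $h=x$, then $e\ge5$, and this number exceeds $(e+2)/3$ because $Qm>3m_0$.

If $h=P$, then $Q$ and $m$ are odd, so $e\ge5$. The inertia group has an orbit of size at least $3$, so its image in $\bar G$ is non-trivial. This image fixes at least $(d+1-m_0)/4$ points, which exceeds $(e+2)/3$ provided $Qm>3m_0+4$. The last inequality holds for $Q=3$, where $m\ge5$ and $m_0\le1$. It also holds for $Q\ge5$, where $Qm-3m_0\ge2m\ge6$.
\end{proof}

Parts (i) and (ii) of the next theorem are essentially known \cite{Blu,HPRS,MRSYZ}; we include them for completeness.

\begin{theorem}\label{th:value}
Let $p\nmid d$, $d\ge3$ and $c\in\ff q\setminus\{0,1\}$. Suppose that $q=p^n$ is large, and put $\Delta=\cD{x^d}$.
\begin{itemize}
\item[(i)] If $d=p^k+1$, then $\Delta=\gcd(d,q-1)$ for $c\in\ff{p^k}$, and $\Delta=p^{\gcd(k,n)}+1$ otherwise.
\item[(ii)] If $c=-1$ and $d=(p^k+1)/2$, then $\Delta=\max\{\gcd(d,q-1),\gcd(d,q+1)\}$.
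\item[(iii)] In all other cases $\Delta\ge3$. More precisely, $\Delta\in\{d,d-4\}$ if $c=-1$ and $d\equiv2\pmod4$, and $\Delta\in\{d,d-2\}$ otherwise. If $d$ is even and $c\ne-1$, then $\Delta=d$.
\end{itemize}
Parts (ii) and (iii) hold for every $q$ if $\Delta$ is replaced by $\delta^*(F)$.
\end{theorem}

\begin{proof}
By \eqref{eq:hom} and Lemma~\ref{lem:spec}, $\Delta=\delta(F)=\delta^*(F)$.

{\bf (i)} With $Q=p^k$ we have $H_d=(1-c)y^{Q+1}+(c^Q-c)y+c^{Q+1}-c$. This settles the case $c\in\ff Q$. Otherwise we must count the roots of $y^{Q+1}+\mu y-t$ for a fixed $\mu\ne0$. For $t=0$ there are two. For $t\ne0$, replacing $y$ by $ty/\mu$ gives $y^{Q+1}-by+b$ with $b=-\mu^{Q+1}/t^Q$. So Theorem~\ref{th:Bl} applies as soon as $q\ge Q^3$.

{\bf (ii)} Here $F$ is a multiple of $D_d(Y)$. The roots of $D_d(Y)-t$ are $\zeta^iv+\zeta^{-i}v^{-1}$, where $\zeta$ is a primitive $d$-th root of unity and $i\in\mathbb Z/d\mathbb Z$. The Frobenius coset consists of the maps $i\mapsto\pm qi+j$, and the claim follows.

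{\bf (iii)} If $h=x$, Proposition~\ref{prop:gal} gives $\delta^*(F)=d$ unless $d\ge5$ is odd and $G=A_d\ne A$. In that case $\delta^*(F)=d-2$.

Let $h=P$. If $d=4$, then $G$ is dihedral of order $8$, which is self-normalizing, so $\delta^*(F)=4$. Now let $e=d/2\ge3$. The roots of $F-t$ form $e$ blocks of size two. Let $V=\ff2^e$ be the group of permutations preserving each block, and put $N=G\cap V$. Then $N$ contains $\pi^e=\mathbf1=(1,\dots,1)$.

Suppose that $e$ is odd and $\bar A=\bar G$, and choose $\tau\in\sigma G\cap V$. The $e$ cyclic shifts of $\tau$ are its conjugates under the powers of $\pi$, so they are congruent to $\tau$ modulo $N$. Their sum is therefore congruent to $\tau$, and it lies in $\langle\mathbf1\rangle$. Hence $\tau\in N$, so $A=G$ and $\delta^*(F)=d$.

By Proposition~\ref{prop:gal}, two cases remain: $e\ge4$ is even and $\bar G=S_e$, or $e\ge5$ is odd and $\bar G=A_e\ne\bar A$. Choose $\tau\in\sigma G$ acting on the blocks as the identity in the first case, and as a transposition in the second. If $\tau$ swaps the two roots in all or in none of the blocks it preserves, then $\tau$ or $\tau\mathbf1$ fixes $d$, respectively $d-4$, roots.

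Otherwise, take three preserved blocks on which $\tau$ does not behave alike, and $\eta\in G$ inducing a $3$-cycle on them. The commutator $[\tau,\eta]$ is a non-constant vector of $N$. Adding its image under a suitable $3$-cycle gives a vector of weight two, so $N$ contains all vectors of even weight. For even $e$, some element of $\tau N$ then fixes at least $d-2$ roots. For odd $e$ we get $N=V$, and some element of $\tau N$ fixes $d-4\ge6$ roots. This is the maximum, since an odd permutation of the blocks moves at least two of them.
\end{proof}

\begin{example}
The value $d-2$ occurs for infinitely many $d$. Let $p\ge5$ with $p\equiv3,5\pmod8$, let $d=p+2$, and let $c$ be a non-square in $\ff p$. The critical points satisfy $(1+1/x_0)^{p+1}=c$, so they lie in $\ff{p^2}\setminus\ff p$. The conjugate points $x_0$ and $x_0^p$ have the same critical value $cx_0^{p+1}$. Hence all inertia groups are even and $G\le A_d$. The Frobenius at infinity acts on $\mathbb Z/d\mathbb Z$ as $i\mapsto qi+j$. Its sign is the Jacobi symbol $(\frac qd)=(-1)^n$. So $\cD{x^d}=d-2$ for large odd $n$.
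\end{example}

\begin{theorem}\label{th:mon}
Let $p\nmid d$, $c\in\ff q\setminus\{0,1\}$ and $q\ge9d^6$. Then $x^d$ is APcN over $\ff q$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $d\le2$;
\item[(b)] $d=p^k+1$, $c\in\ff{p^k}$ and $\gcd(d,q-1)\le2$;
\item[(c)] $d=(p^k+1)/2$, $c=-1$ and $\gcd(d,q^2-1)\le2$.
\end{itemize}
It is PcN if and only if, in addition, $d$ is odd. These conditions are sufficient for every $q$.
\end{theorem}

\begin{proof}
The proof of Theorem~\ref{th:value}(i) settles the case $d=p^k+1$. In cases (a) and (c), both $\delta(x^d)$ and $\delta(F)$ are at most $2$, and they equal $1$ if $d$ is odd. For even $d$, the map $x^d$ is not injective, so it is not PcN.

In all other cases $\delta^*(F)\ge3$ by Theorem~\ref{th:value}. Let $x_1,x_2,x_3$ be roots fixed by one element of $\sigma G$. The field $L=\ff q(x_1,x_2,x_3)$ has constant field $\ff q$. It has degree at most $d-2$ over $\ff q(x_1,x_2)$, whose genus is at most $(d-2)(d-3)/2$. It has degree at most $(d-1)(d-2)$ over $\ff q(x_3)$. By Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti}, its genus is at most $3d^2(d-3)/2$.

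By the Hasse--Weil bound, $L$ has at least $q-3d^2(d-3)\sqrt q\ge27d^5$ rational places. At most $d^4$ of them lie over branch points of $F$, including infinity. Any other gives three distinct solutions in $\ff q$ of an equation $F(x)=t_0$.
\end{proof}

\begin{corollary}\label{cor:mon}
For any $q$ and any $c\in\ff q\setminus\{0,1\}$, the exceptional APcN monomials are the $x^{p^id}$ with $i\ge0$, $p\nmid d$ and $d$ as in (a), (b) or (c). The exceptional PcN monomials are those with $d$ odd.
\end{corollary}

\begin{proof}
If a gcd condition holds for some $q^r$, then it holds for $q$. If it holds for $q$, then it holds for all $q^r$ with $r\equiv1\pmod{\varphi(d)}$.
\end{proof}

\section{A characterization of APcN and PcN polynomials}\label{sec:poly}

For $f=\sum_{j\le d}f_jx^j$ of degree $d$, put
$$\Psi(w,x)=w^d\left(f\Big(\frac{x+1}w\Big)-cf\Big(\frac xw\Big)\right)=\sum_jf_jw^{d-j}F_j(x).$$
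For $w_0\in\ff q^*$ we have $\delta(\Psi(w_0,x))\le\cD f$, while $\Psi(0,x)=f_dF_d$. Lemma~\ref{lem:spec} and \eqref{eq:hom} give the following result, in which $p$ may divide $d$.

\begin{theorem}\label{th:min}
If $q$ is large, then $\cD f\ge\cD{x^d}$ for every $f\in\ff q[x]$ of degree $d\ge1$ and every $c\in\ff q\setminus\{0,1\}$. In particular, for any $q$, an exceptional APcN (PcN) polynomial of degree $d$ exists if and only if $x^d$ is exceptional APcN (PcN).
\end{theorem}

To treat the remaining degrees, we describe the polynomials with $\delta\le2$.

\begin{proposition}\label{prop:chain}
Let $\Phi\in\ff q[x]$ be monic of degree $d\geq2$ prime to $p$, with $\delta(\Phi)\le2$. If $q$ is large, then
\begin{equation}\label{eq:chain}
\Phi=g_l\circ\dots\circ g_1+\gamma,\qquad g_i=D_{\ell_i}(x+\beta_i,\alpha_i),
\end{equation}
where the $\ell_i$ are primes, $\alpha_i,\beta_i,\gamma\in\ff q$, and $\alpha_i=0$ if $\ell_i\le3$. Each $g_i$ of odd degree permutes $\ff q$.
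\end{proposition}

\begin{proof}
Write $\Phi$ as a composition of monic polynomials $g_i\in\ff q[x]$ that are indecomposable over $K$. Each $g_i\circ\dots\circ g_1$ has $\delta\le2$. So $\delta^*(g_i)\le2$ by Lemmas~\ref{lem:spec} and~\ref{lem:left}.

Suppose that $\ell_i=\deg g_i\ge3$ and apply Theorem~\ref{th:FJ}. If the group is symmetric, alternating of degree at least $5$, or as in (d), then $\delta^*(g_i)\ge3$. In case (c), the Frobenius coset contains a field automorphism, possibly trivial, and this fixes at least three points. So we are in case (a).

An element of $\AGL_1(\ell_i)$ fixes $0$, $1$ or $\ell_i$ points, so $\delta^*(g_i)=1$. The same Frobenius coset occurs over infinitely many extensions of $\ff q$, and Theorem~\ref{th:Kl} applies. Finally, $D_3(x,\alpha)$ with $\alpha\neq0$ is not a permutation when $p\ne3$.
\end{proof}

\begin{theorem}\label{th:poly}
Let $f\in\ff q[x]$ have degree $d$ prime to $p$, let $c\in\ff q\setminus\{0,1\}$, and suppose that $q=p^n$ is large. Then $f$ is APcN if and only if $f=\lambda\tilde f(x+\beta)+\gamma$, with $\lambda\in\ff q^*$ and $\beta,\gamma\in\ff q$, where either
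\begin{itemize}
\item[(i)] $\tilde f=x^d$, with $d$ as in Theorem~\ref{th:mon}(a), (b) or (c); or
\item[(ii)] $p=3$, $n$ is odd, $c=-1$ and $\tilde f=x^{10}+\alpha x^6-\alpha^2x^2$ with $\alpha\in\ff q^*$.
\end{itemize}
It is PcN if and only if, in addition, $d$ is odd. For arbitrary $q$, the same list describes the exceptional APcN and PcN polynomials of degree prime to $p$.
\end{theorem}

\begin{proof}
The changes by $\lambda,\beta,\gamma$ preserve $\cD f$. In (ii), $\tilde f=D_5(x^2,\alpha)$ has $\delta(\tilde f)=2$, and $\tilde f(x+a)+\tilde f(x-a)=2\tilde f(x)+2\tilde f(a)$. So $\tilde f$ is APcN, as already shown in \cite[Theorem~3.1]{BC}. The statement on exceptional polynomials follows from the rest as in Corollary~\ref{cor:mon}.

Conversely, let $f$ be APcN. We may assume that $f$ is monic and $f_{d-1}=f_0=0$. By Theorem~\ref{th:min}, $d$ is as in Theorem~\ref{th:mon}. Suppose that $f\ne x^d$, and let $j<d$ be maximal with $f_j\ne0$. Then $1\le j\le d-2$. With $e=d-j$,
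$$\Psi=F_d+f_jw^eF_j+O(w^{e+1}).$$

Fix the primes $\ell_1,\dots,\ell_l$ in \eqref{eq:chain}, and put $s_i=\ell_1\cdots\ell_{i-1}$. The highest coefficient of $\Phi$ that involves $\beta_i$ is that of $x^{d-s_i}$, where $\beta_i$ appears as $(d/s_i)\beta_i$. For $\ell_i\ge5$, the highest one that involves $\alpha_i$ is that of $x^{d-2s_i}$, where $\alpha_i$ appears as $-(d/s_i)\alpha_i$. These degrees are distinct and positive. So all the parameters in \eqref{eq:chain} are polynomials in the coefficients of $\Phi$, of degree bounded in terms of $d$.

Make an affine change of the variable $x$, specified below, and scale $\Psi$ to be monic. Proposition~\ref{prop:chain} applies to $\Psi(w_0,\cdot)$ for all $w_0\in\ff q^*$, and the number of sequences $(\ell_i)$ is bounded in terms of $d$. Since $q$ is large, \eqref{eq:chain} holds identically in $w$ for one sequence, with parameters in $\ff q[w]$. These parameters are constant modulo $w^e$. Comparing coefficients of $w^e$, we obtain:
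\begin{itemize}
\item[$(*)$] $F_j$ is a linear combination of the partial derivatives of \eqref{eq:chain} with respect to $\gamma$, the $\beta_i$, and the $\alpha_i$ with $\ell_i\geq5$, evaluated at $w=0$.
\end{itemize}

\smallskip\noindent{\bf Case 1: $d=Q+1$ with $Q=p^k$ and $c\in\ff Q$.} We use the variable $y$, in which $\Psi(0,\cdot)$ is $y^d$ plus a constant. The derivatives in $(*)$ are multiples of $1$, $y^{d-s_i}$ and, for $\ell_i\ge5$, $y^{d-2s_i}$. So every exponent $u\ge1$ occurring in $H_j$ satisfies $u\ge d/2$ and $(d-u)\mid2d$.

Let $a_1\le a_2\le\cdots$ be the parts of $j$. They are at most $Q/p<d/2$, so no $y^{a_i}$ occurs in $H_j$. By \eqref{eq:H}, $c^{j-a_i}=c$ for all $i$. In particular, $j$ has at least two parts. Then $c^{j-a_1-a_2}=c^{1-a_2}\ne c$, so $y^{a_1+a_2}$ occurs and $a_1+a_2>Q/2$.

This forces $p=2$ and $a_2=Q/2$, or $p=3$ and $a_1=a_2=Q/3$. In both cases $j=a_1+Q/p$. Thus $c^{Q/p}=c=c^Q$, and $c\in\ff p$. Hence $p=3$, $c=-1$ and $j=2Q/3$. Now $Q/3+1$ divides $2Q+2$, so it divides $4$, and $Q\in\{3,9\}$.

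Taking $a=0$ in the definition of $\cD f$ gives $\delta(f)\le2$. So $f$ itself has the form \eqref{eq:chain}, with $\beta_1=0$. If $Q=3$, then $f=(x^2+\beta_2)^2+\gamma$ with $\beta_2\ne0$. Its Galois group is dihedral of order $8$, so $\delta(f)=4$, a contradiction. If $Q=9$, then $f_8=0$ and $f_6\ne0$. The form $(D_5(x,\alpha_1)+\beta_2)^2+\gamma$ is impossible, since $f_8=0$ would give $\alpha_1=0$ and then $f_6=0$. So $f=D_5(x^2+\beta_2,\alpha_2)+\gamma$, with $\beta_2=\gamma=0$ and $\alpha_2\ne0$. As $D_5(x,\alpha_2)$ permutes $\ff q$, the integer $n$ is odd. This is (ii).

\smallskip\noindent{\bf Case 2: $c=-1$ and $2d=Q+1$ with $Q=p^k$.} The condition $\gcd(d,q^2-1)\le2$ gives $3\nmid d$ and $4\nmid d$, so $d\ge5$. We use the variable $Y=v+v^{-1}$, in which $\Psi(0,\cdot)=D_d(Y)$. Put $s=s_i$ and $\ell=\ell_i$. By uniqueness of right factors, the derivatives with respect to $\beta_i$ and $\alpha_i$ are
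$$D_{d/s}'(D_s)\qquad\text{and}\qquad D_{d/(s\ell)}'(D_{s\ell})\,\frac{\partial D_\ell}{\partial\alpha}(D_s,1).$$
We have $D_u'(Y)=u(v^u-v^{-u})/(v-v^{-1})$ and $\frac{\partial D_\ell}{\partial\alpha}(Y,1)=-\ell(v^{\ell-1}-v^{1-\ell})/(v-v^{-1})$. So the two derivatives are non-zero multiples of
$$\sum_{s\mid\kappa,\ 2s\nmid\kappa}v^{d-\kappa}\qquad\text{and}\qquad\sum_{2s\mid\kappa,\ 2s\ell\nmid\kappa}v^{d-\kappa},\qquad0<\kappa<2d.$$
Let $r_\kappa$ be the coefficient of $v^{d-\kappa}$ in $R_j/2$. By $(*)$, for $0<\kappa<2d$ the value $r_\kappa$ depends only on $\gcd(\kappa,2d)$. Now let $i$ be the least index whose derivatives occur in $(*)$, and put $s=s_i$. Then $e\in\{s,2s\}$ and $R_j\in K[D_s(Y)]$.

Suppose that $s\ge3$. By Lemma~\ref{lem:luc}, $2j$ is a sum of two powers of $p$ and $R_j=2(v^j+v^{-j})$. So $r_\kappa\ne0$ only for $\kappa=e$ and $\kappa=2d-e$. Since $3\nmid2d$, we get $3e\equiv\pm e\pmod{2d}$, and thus $e=j=d/2$. Then $d>2$ is a sum of two powers of $p$ and is prime to $p$. So $d\equiv1\pmod p$, which contradicts $2d\equiv1\pmod p$.

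Suppose that $s\le2$, so that $e\in\{2,4\}$ and $2j=Q+1-2e$. By \eqref{eq:R},
$$(r_2,r_4,r_6)=(1,6,15)\ \text{ if }e=2,\qquad(r_2,r_4,r_6)=(0,1,28)\ \text{ if }e=4.$$
Since $3\nmid d$, we have $r_6=r_2$, so $p=7$. Then $2d=7^k+1\equiv0$ or $2\pmod8$, and $4\nmid d$ shows that $d$ is odd. Hence $r_4=r_2$, which is false in characteristic $7$. So Case 2 does not occur.
\end{proof}

We close with two questions that the above results leave unanswered.

\begin{open}
Theorem~\ref{th:min} determines the degrees of all exceptional PcN and APcN polynomials. It does not determine the polynomials themselves when $p$ divides the degree. Classify these. By \cite[Theorem~3.1]{BC}, for $c\in\ff p$ they include every quadratic polynomial, in the sense of \cite{BC}, that permutes infinitely many extensions of $\ff q$.
\end{open}

\begin{open}
Does the value $d-4$ in Theorem~\ref{th:value}(iii) occur?
\end{open}

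\end{document}
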